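\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dl}{dl}
\title[Ind-groups and infinitesimal points]{Solvability and nilpotence
of ind-groups via infinitesimal points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E65; Secondary 14L40, 17B30}
\keywords{ind-group, Lie algebra, derived length, nilpotency class,
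dual numbers}
\begin{document}
\begin{abstract}
We give a short proof of a theorem of Perepechko and Zaidenberg~\cite{PZ}:
in characteristic zero, a connected ind-group has the same derived length
and the same nilpotency class as its Lie algebra. We replace the ind-group
by a group of infinitesimal points. This group satisfies the same laws,
and it has generators whose commutators are given exactly by Lie brackets.
The argument applies equally to the image of a regular linear
representation.
\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field $\KK$ of characteristic zero.
Varieties are reduced, but they may be reducible, singular, or non-affine.
An \emph{ind-group} is a group $G=\bigcup_NG_N$, filtered by varieties each
closed in the next, whose multiplication and inversion are morphisms of
ind-varieties. Every connected ind-group is \emph{curve-connected}: any two
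of its points lie in the image of a morphism from an irreducible curve
\cite[Proposition~2.2.1]{FK}. This is the only result on ind-groups that we
quote in the proof of Theorem~\ref{thm:main}.

The derived and lower central series of a group or Lie algebra $H$ are
given by $H^{(0)}=H_1=H$, $H^{(r+1)}=[H^{(r)},H^{(r)}]$, and
$H_{r+1}=[H_r,H]$. The derived length $\dl(H)$ and the nilpotency class
$c(H)$ are the least $r\geq0$ such that $H^{(r)}$, respectively $H_{r+1}$,
is trivial. They equal $\infty$ when there is no such $r$.

\begin{theorem}[{Perepechko--Zaidenberg \cite[Theorem~1.1]{PZ}}]
\label{thm:main}
Every connected ind-group $G$ with Lie algebra $\g$ satisfies
\[
 \dl(G)=\dl(\g)\qquad\text{and}\qquad c(G)=c(\g).
\]
In particular, solvability of $G$ is equivalent to that of $\g$, and
likewise for nilpotence.
\end{theorem}

The same proof turns the inequalities of \cite[Corollary~1.2]{PZ} into
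equalities.

\begin{corollary}\label{cor:linear}
Suppose that $\rho:G\to\GL(V)$ is a representation of a connected ind-group
on a space of countable dimension, and that the action map $G\times V\to V$
is a morphism. Then $\h:=d\rho_e(\Lie G)$ satisfies
$\dl(\rho(G))=\dl(\h)$ and $c(\rho(G))=c(\h)$.
\end{corollary}

The solvable case of Theorem~\ref{thm:main} was a question of Kraft and
Zaidenberg \cite[Question~5]{KZ}, and the commutative case is due to Furter
and Kraft \cite[Corollary~7.5.3]{FK}. For the analogue concerning
infinite-dimensional Lie groups, see Gl\"ockner and Neeb
\cite[Theorems~15.1.1 and~15.1.2]{GN}. The proof in \cite{PZ} first develops
the adjoint representation and a calculus of logarithmic derivatives. It
then studies the subgroups generated by curves tangent to invariant ideals,
and so bounds $\dl(G)$ and $c(G)$ from above. The lower bounds come from a
second argument, adapted from \cite[Lemma~5.1.4]{KZ}, with closures of
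commutator subgroups.

The proof below uses none of these tools and gives both bounds at once.
Put
\begin{equation}\label{eq:Gamma}
 R:=\KK[\eps_1,\eps_2,\ldots]/(\eps_1^2,\eps_2^2,\ldots),\qquad
 \Gamma:=\ker\bigl(G(R)\to G(\KK)\bigr).
\end{equation}
The group $\Gamma$ is generated by the set $S$ of points $e+mx$, where
$x\in\g$ and $m$ is a monomial in the $\eps_i$. These generators satisfy
\begin{equation}\label{eq:comm}
 [e+mx,\;e+m'y]=e+mm'[x,y],
\end{equation}
with no higher-order terms. For a commutator word $w$ defining a term of
either series, we obtain
\begin{equation}\label{eq:chain}
 w=e\text{ on }G\iff w=e\text{ on }\Gamma\iff
 w=e\text{ on }S\iff w=0\text{ on }\g.
\end{equation}
The first equivalence comes from Taylor expansion, the second is elementary
group theory, and the third is read off from~\eqref{eq:comm}.

The ingredients have known sources. Formula~\eqref{eq:comm} is the classical
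description of the bracket by dual numbers \cite[Chapter~II, \S4]{DG}; it
also occurs within the proof of \cite[Lemma~2.2]{PZ}. For a Lie group, the
counterparts of $\Gamma$ are the identity fibres of the iterated tangent
groups. Their generators and commutation rules, and the embedding of jets
of curves into them, are in Bertram \cite[Chapters~8 and~24]{Ber}; see also
\cite[Section~3]{Viz}. The group-theoretic step is standard, cf.\
\cite[Lemma~2.2]{AS}. Our contribution is to observe that these facts
require no smoothness of $G$ and together give~\eqref{eq:chain}. We prove
all of them below.

Section~\ref{sec:preliminaries} contains formula~\eqref{eq:comm} and the
Taylor argument, and Section~\ref{sec:generation} deals with generators.
Theorem~\ref{thm:main} and Corollary~\ref{cor:linear} are deduced in
Section~\ref{sec:main-proofs}.

\subsection*{Declaration of AI assistance}
This note, including its proofs, was written by an AI model.

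\section{Preliminaries}\label{sec:preliminaries}

\subsection{Infinitesimal points}

For an ind-variety $Y=\bigcup_NY_N$ and a commutative $\KK$-algebra $A$, put
$Y(A):=\bigcup_NY_N(A)$. This is functorial in $Y$ and $A$ and commutes with
finite products of ind-varieties. Since varieties are reduced, morphisms
that agree on $\KK$-points agree on $A$-points. In particular, $G(A)$ is a
group for any ind-group $G$.

The ring $R$ in~\eqref{eq:Gamma} is local with residue field $\KK$. Hence a
point $u\in Y_N(R)$ reducing to $p\in Y_N(\KK)$ is a local $\KK$-algebra
homomorphism $\OO_{Y_N,p}\to R$. We write it as $f\mapsto f(u)$ and call it
an \emph{infinitesimal point at $p$}. The point $p$ itself is identified
with $f\mapsto f(p)$. Thus $\Gamma$ consists of the infinitesimal points of
$G$ at $e$.

\begin{definition}\label{def:S}
A \emph{monomial} is a nonempty product of the $\eps_i$, possibly equal to
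zero. Every monomial $m$ satisfies $m^2=0$. So each
$x\in\g=\bigcup_NT_eG_N$ gives an element $e+mx\in\Gamma$, defined by
\[
 f(e+mx):=f(e)+m\,df_e(x).
\]
The set of all these elements is denoted by $S$.
\end{definition}

If $m\neq0$, then $e+mx=e$ only for $x=0$.

\subsection{The Lie bracket}

Our convention for group commutators is $[a,b]:=a^{-1}b^{-1}ab$.
Formula~\eqref{eq:comm} is often taken as the definition of the Lie bracket.
We check it against the definition by left-invariant vector fields.

Let $x\in T_eG_j$ and $f\in\OO_{G_N,e}$, and suppose that
$G_iG_j\subseteq G_N$. Differentiating $f(gh)$ with respect to $h$ at $e$
in the direction $x$ gives a germ $v_xf\in\OO_{G_i,e}$ in the variable $g$.
The operator $v_x$ is the left-invariant field with value $x$ at $e$, and
the bracket is defined by
\[
 df_e([x,y])=(v_xv_yf-v_yv_xf)(e)\qquad(N\gg0).
\]
Since $m^2=0$, the first-order Taylor formula in $h$ is exact at $h=e+mx$:
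\begin{equation}\label{eq:taylor}
 f\bigl(g\,(e+mx)\bigr)=f(g)+m\,(v_xf)(g)
 \qquad\text{for }g\in\Gamma\cap G_i(R).
\end{equation}

\begin{lemma}\label{lem:bracket}
Formula~\eqref{eq:comm} holds for all $x,y\in\g$ and all monomials $m,m'$.
The set $S$ is closed under inverses and commutators.
\end{lemma}

\begin{proof}
Put $a:=e+mx$ and $b:=e+m'y$, and let $f\in\OO_{G_N,e}$ with $N$ large.
Using~\eqref{eq:taylor} twice, we get
\[
 f(ab)=f(e)+m\,df_e(x)+m'\,df_e(y)+mm'\,(v_xv_yf)(e).
\]
The case $m'=m$, $y=-x$ shows that $a^{-1}=e+m(-x)\in S$. In general,
subtracting the corresponding expression for $f(ba)$ gives, with $z:=[x,y]$,
\[
 f(ab)=f(ba)+mm'\,(v_zf)(e)=f(ba)+mm'\,(v_zf)(ba).
\]
The last equality holds because $ba\equiv e$ modulo the ideal $(m,m')$,
which is annihilated by $mm'$. By~\eqref{eq:taylor}, this says that
$ab=ba\,(e+mm'z)$, which is~\eqref{eq:comm}.
\end{proof}

\subsection{Constant morphisms}

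\begin{lemma}\label{lem:constant}
Let $\varphi:X\to Y$ be a morphism of ind-varieties, where $X$ is
curve-connected, and let $p\in X$. Then $\varphi$ is constant if and only if
$\varphi(u)=\varphi(p)$ for every infinitesimal point $u$ at $p$.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, suppose that
$\varphi(q)\neq\varphi(p)$ for some $q\in X$. Pulling back to the
normalization of a curve joining $p$ and $q$, we may assume that $X$ is a
smooth irreducible curve, and then that $Y$ is a variety. Let $t$ be a local
parameter at $p$. As $\varphi$ is not constant near $p$, there is
$f\in\OO_{Y,\varphi(p)}$ with Taylor expansion
\[
 f\circ\varphi=t^n+(\text{higher terms})\in\KK[[t]],\qquad n\geq1.
\]
Since $(\eps_1+\cdots+\eps_n)^{n+1}=0$, the substitution
$t\mapsto\eps_1+\cdots+\eps_n$ defines an infinitesimal point $u$ at $p$,
and
\[
 f(\varphi(u))=(\eps_1+\cdots+\eps_n)^n=n!\,\eps_1\cdots\eps_n\neq0.
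\]
But $f(\varphi(p))=0$, so $\varphi(u)\neq\varphi(p)$.
\end{proof}

\section{The generation lemmas}\label{sec:generation}

We first factor an infinitesimal point by removing one monomial at a time.

\begin{lemma}\label{lem:generation}
The set $S$ generates $\Gamma$.
\end{lemma}

\begin{proof}
Let $R_n\subseteq R$ be the subalgebra generated by $\eps_1,\ldots,\eps_n$.
The $G_N$ are of finite type, so each element of $\Gamma$ lies in some
$G(R_n)$. List the nonzero monomials $m_1,\ldots,m_s$ of $R_n$ in order of
nondecreasing degree. The span $I_j$ of $m_j,\ldots,m_s$ is then an ideal of
$R_n$. Here $I_1$ is the maximal ideal and $I_{s+1}=0$.

We show by descending induction on $j$ that every $g\in G(R_n)$ with
$g\equiv e\pmod{I_j}$ belongs to $\langle S\rangle$. This is trivial for
$j=s+1$, and the case $j=1$ is the lemma. Let $j\leq s$, and choose $N$ with
$g\in G_N(R_n)$. For $f\in\OO_{G_N,e}$, there is a unique $\lambda(f)\in\KK$
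such that
\[
 f(g)\equiv f(e)+\lambda(f)\,m_j\pmod{I_{j+1}}.
\]
Since $f\mapsto f(g)$ is an algebra homomorphism and $m_j^2=0$, the map
$\lambda$ is a derivation at $e$. That is, $\lambda(f)=df_e(x)$ for some
$x\in T_eG_N$. Hence $g$ and $e+m_jx$ have the same image in the group
$G(R_n/I_{j+1})$, and the induction hypothesis applies to $(e+m_jx)^{-1}g$.
\end{proof}

Next we find generators for the terms of the two series. Let
$\gamma_1=\delta_0$ be the word consisting of one letter, and put
\[
 \gamma_{r+1}:=[\gamma_r,\gamma_1],\qquad
 \delta_{r+1}:=[\delta_r,\delta_r],
\]
where the two entries of each bracket are written in disjoint sets of
letters. These words can be evaluated in groups and in Lie algebras. Let
$w\{T\}$ be the set of values of a word $w$ at arguments from a subset $T$.
We say that $w$ \emph{vanishes on $T$} if all these values are trivial.

\begin{lemma}\label{lem:words}
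Let a group $H$ be generated by a subset $T$ closed under inverses and
commutators. Then $H_r=\langle\gamma_r\{T\}\rangle$ and
$H^{(r)}=\langle\delta_r\{T\}\rangle$. Consequently, each of the words
$\gamma_r$, $\delta_r$ vanishes on $H$ if and only if it vanishes on $T$.
\end{lemma}

\begin{proof}
Put $T_r:=\gamma_r\{T\}$. From $T_2\subseteq T_1$ we get
$T_{r+1}\subseteq T_r$ for all $r$. For $a\in T_r$ and $b\in T=T^{-1}$, we
have $b^{-1}ab=a[a,b]\in\langle T_r\rangle$. So every $\langle T_r\rangle$
is normal in $H$. Modulo $\langle T_{r+1}\rangle$, the elements of $T_r$
commute with the generators of $H$. Hence
$[\langle T_r\rangle,H]=\langle T_{r+1}\rangle$, and
$H_r=\langle T_r\rangle$ by induction.

In particular, $H^{(1)}=H_2$ is generated by $T_2=\delta_1\{T\}$. This set
is again closed under inverses, since $[a,b]^{-1}=[b,a]$, and under
commutators, since $T_2\subseteq T$. Replacing $(H,T)$ by $(H^{(1)},T_2)$
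and repeating gives $H^{(r)}=\langle\delta_r\{T\}\rangle$.
\end{proof}

\section{Proofs of the main results}\label{sec:main-proofs}

Let $w$ be one of the words $\gamma_r$, $\delta_r$, and let $k$ be its
number of letters. The values of $w$ generate the corresponding term of the
lower central or derived series. For groups this is Lemma~\ref{lem:words}
with $T=H$, and for Lie algebras it follows from bilinearity. To compare
derived lengths and nilpotency classes, it therefore suffices to compare the
vanishing of each such $w$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We verify the three equivalences in~\eqref{eq:chain}. The ind-group $G^k$ is
connected, hence curve-connected, and its infinitesimal points at the
identity form $\Gamma^k$. Lemma~\ref{lem:constant}, applied to the morphism
$w:G^k\to G$, shows that $w$ vanishes on $G$ if and only if it vanishes on
$\Gamma$.

By Lemmas~\ref{lem:bracket} and~\ref{lem:generation}, the pair $(\Gamma,S)$
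satisfies the hypotheses of Lemma~\ref{lem:words}. Thus $w$ vanishes on
$\Gamma$ if and only if it vanishes on $S$.

Finally, repeated use of~\eqref{eq:comm} gives
\begin{equation}\label{eq:word}
 w(e+m_1x_1,\ldots,e+m_kx_k)=e+m_1\cdots m_k\,w(x_1,\ldots,x_k)
\end{equation}
for all $x_i\in\g$ and all monomials $m_i$. If $w$ vanishes on $\g$, it
therefore vanishes on $S$. The converse follows by taking $m_i=\eps_i$,
since $\eps_1\cdots\eps_k\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Taking $R$-points in $G\times V\to V$ gives an $R$-linear representation
$\rho_R$ of $\Gamma$ on $V(R)=R\otimes_\KK V$. By the definition of the
differential,
\[
 \rho_R(e+mx)=1+m\otimes d\rho_e(x).
\]
Applying $\rho_R$ to~\eqref{eq:comm} shows that $d\rho_e$ preserves
brackets. Now apply Lemma~\ref{lem:constant} to the morphisms $G^k\to V$,
$g\mapsto\rho(w(g))v$, for $v\in V$. It shows that $w$ vanishes on $\rho(G)$
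if and only if it vanishes on $\rho_R(\Gamma)$. By Lemma~\ref{lem:words},
this is equivalent to its vanishing on $\rho_R(S)$, and by~\eqref{eq:word},
to its vanishing on $\h$.
\end{proof}

\begin{remark}
Connectedness and the characteristic of $\KK$ matter only in the passage
from $\Gamma$ to $G$ through Lemma~\ref{lem:constant}. The former supplies
the curve, and the latter ensures that $n!\neq0$.
\end{remark}

\end{document}
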